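\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cG{\mathcal{G}}\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}\def\cO{\mathcal{O}}\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\ee{\varepsilon}
\DeclareMathOperator{\rot}{rot}\DeclareMathOperator{\sgn}{sgn}
\newcommand{\myStep}[1]{\medskip\noindent{\bf Step #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Return maps, invariant circles, and the measure of mode-locking near shrinking points of piecewise-linear continuous maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

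\begin{abstract}
Near a shrinking point of a piecewise-linear continuous map on $\R^N$, Simpson showed that certain compositions of the pieces of the map are approximated, outside a small exceptional set, by skew sawtooth circle maps. Here we treat the return dynamics of the map itself. To each direction of approach outside the mode-locking region we associate a piecewise-linear transition map, and prove that it approximates the true return map uniformly on compact subsets of its domain, with no exceptional set. A test on two orbits guarantees that the transition map is a skew sawtooth map. In other directions it can have infinitely many slopes. Where it is increasing there is an attracting invariant circle and, under a non-degeneracy condition, almost every parameter value is mode-locked. This rests on a result about circle maps: if $g$ is any piecewise-linear circle homeomorphism other than a rotation, then $g+w$ has a rational rotation number for almost every $w$.
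\end{abstract}

\section{Introduction}

We study continuous maps on $\R^N$, $N\ge2$, with two affine pieces,
\begin{equation}
f(x;\xi)=\begin{cases}A_L(\xi)x+B(\xi),& s\le0,\\ A_R(\xi)x+B(\xi),& s\ge0,\end{cases}\qquad s=e_1^{\sf T}x .
\label{eq:f}
\end{equation}
The matrices differ only in their first columns, and $A_L$, $A_R$, $B$ are $C^2$ functions of $\xi\in\R^2$. These maps are the local models for border-collision bifurcations. Their mode-locking regions pinch at {\em shrinking points} \cite{SiMe09}. Each such point is typically approached by two sequences of further mode-locking regions, the $\cG_k^\pm$-regions, at distances of order $1/k$ \cite{Si17}.

Simpson \cite{Si18} used these regions to divide part of the parameter plane into sectors $\Sigma^\pm_{k,\Delta\ell}$. For $\Sigma^+_{k,\Delta\ell}$ with $\Delta\ell\ge0$ he constructed a set of diameter $\cO(1/k)$ and a map $F$ of this set into itself. His main result, \cite[Theorem 5.2]{Si18}, says that outside a subset of relative measure $\cO(1/k)$ the map $F$ is within $\cO(1/k^2)$ of a rescaled {\em skew sawtooth map}
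\begin{equation}
z\mapsto w+z_{\rm sw}+\begin{cases}a_L(z-z_{\rm sw}),&0\le z\le z_{\rm sw},\\ a_R(z-z_{\rm sw}),& z_{\rm sw}\le z<1,\end{cases}\pmod 1,
\label{eq:saw}
\end{equation}
where $a_L<1<a_R$ and $z_{\rm sw}=(a_R-1)/(a_R-a_L)$.

Several questions remain. The map $F$ composes the pieces of $f$ in a prescribed order, and it is not shown that orbits of $f$ use them in that order. The numerics of \cite{Si17} indicate that they sometimes do not. Directions outside the sectors are not treated. The attractor is shown only to be homotopic to a circle. Finally, \cite[\S6]{Si18} asks what fraction of the parameters of \eqref{eq:saw} give a rational rotation number.

This paper addresses these questions. Theorem \ref{th:return} approximates actual iterates of $f$ by a {\em transition map}, which is defined for every direction outside the mode-locking region and not tangent to it. There is no exceptional set and no prescribed itinerary. Theorem \ref{th:saw} gives a condition under which the transition map is \eqref{eq:saw}. The condition holds whenever the boundaries of the $\cG_k^+$-regions consist of genuine periodic solutions. One would like \eqref{eq:saw} to describe every direction, but \S\ref{sub:example} shows that this is false. Theorem \ref{th:circle} gives an attracting invariant circle for $f$, and mode-locking for almost every parameter value. Theorem \ref{th:measure} shows that the fraction asked for in \cite{Si18} is $1$, for every choice of positive slopes.

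The last result has a separate history. Campbell {\em et al.}~\cite{CaGa96} conjectured that, for invertible maps \eqref{eq:saw}, irrational rotation numbers occur for a set of $w$ of positive measure. Ghazouani \cite{Gh18} proved that, on the contrary, almost every piecewise-linear circle homeomorphism with two breaks is Morse--Smale. Related work on nonlinear maps with breaks is due to Vul and Khanin \cite{VuKh90} and Khmelev \cite{Kh05}. Theorem \ref{th:measure} allows any number of breaks and applies to every family $g+w$, not only to almost every one. It also allows the small nonlinear perturbations that are needed for the application to \eqref{eq:f}.

The centre manifolds that we use come from \cite{Si17,Si18}. Our transition map is the analogue of the one used for saddle-node bifurcations of smooth maps, see \cite{NePa83,HoYo01}, and the invariant circle is obtained by the classical graph transform.

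The results are stated in \S\ref{sec:results}. Sections \ref{sec:centre}, \ref{sec:circle} and \ref{sec:saw} treat the return map, the invariant circle, and the skew sawtooth maps. Open problems are collected in \S\ref{sec:conc}. Theorem \ref{th:measure} is proved in Appendix \ref{app:measure}, which is independent of the other sections.

\section{Main results}
\label{sec:results}

\subsection{Shrinking points}

For a word $\cW$ in the symbols $L,R$, let $f^{\cW}$ be the composition of the affine pieces of $f$ in the order given by $\cW$, and let $M_{\cW}$ be its linear part. An orbit {\em follows} a sequence of symbols if $s\le0$ at each $L$ and $s\ge0$ at each $R$.

Let $2\le\ell\le n-2$, $0<m<n$ and $\gcd(m,n)=1$. Let $\cS=\cS_0\cdots\cS_{n-1}$ be the word with $\cS_i=L$ exactly when $im\bmod n<\ell$. Let $d\in\{1,\dots,n-1\}$ be the inverse of $m$ modulo $n$, and put
\[
i_*=\ell d\bmod n,\qquad n^+=n-d,\qquad m^+=(1+mn^+)/n,\qquad \hat\cX=\cS_0\cdots\cS_{n^+-1}.
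\]
Write $\cS^{PQ}$ for $\cS$ with the symbols $P$ and $Q$ placed at positions $0$ and $i_*$. Then $\cS^{LR}=\cS$, while $\cS^{RL}$ is the cyclic shift of $\cS$ that satisfies $\cS\hat\cX=\hat\cX\cS^{RL}$. Put $M_+=M_{\cS^{LR}}$ and $M_-=M_{\cS^{RL}}$. These matrices have the same eigenvalues.

Throughout we make the following three assumptions, which are also made in \cite{Si18}.

First, $\xi=0$ is a shrinking point. Thus $a=\det(I-M_{\cS^{RR}})\ne0$, the map $f$ has a period-$n$ orbit $\{y_i\}$ that follows $\cS^{RR}$, and $t_i=e_1^{\sf T}y_i$ vanishes exactly for $i\equiv0,i_*$. So $t_{jd}<0$ for $0<j<\ell$, and $t_{jd}>0$ for $\ell<j<n$. The segment $E_i=[y_i,y_{i+d}]$ lies on side $\cS_i$ and is mapped affinely onto $E_{i+1}$. Hence the $E_i$ form an invariant polygon, and
\[
\zeta_+=y_d-y_0,\qquad \zeta_-=y_0-y_{-d}
\]
satisfy $M_\pm\zeta_\pm=\zeta_\pm$.

Second, the other $N-1$ eigenvalues $\rho_j$ of $M_\pm$ have modulus less than some $\rho<1$. Put $c=\prod_j(1-\rho_j)>0$, and let $\pi_\pm$ be the row vectors with $\pi_\pm M_\pm=\pi_\pm$ and $\pi_\pm\zeta_\pm=1$.

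Third, let $\eta$ and $\nu$ be the $s$-values at times $0$ and $i_*$ of the $\cS^{RR}$-cycle, that is, of the continuation of $\{y_i\}$ under the pieces prescribed by $\cS^{RR}$. We assume that $(\eta,\nu)$ are local coordinates for $\xi$.

As in \cite{Si18}, polar coordinates are defined by $\eta=|ct_d/a|\,r\cos\theta$ and $\nu=|ct_{(\ell-1)d}/a|\,r\sin\theta$. Put
\[
\bar p_+=-\sgn(a)\cos\theta,\qquad \bar p_-=\sgn(a)\sin\theta,\qquad \Gamma(\theta)=\frac{\ln(\bar p_+/\bar p_-)}{\bar p_+-\bar p_-},
\]
with $\Gamma$ extended by continuity. We work in the open quadrant $\cQ$ of directions with $\bar p_\pm>0$. Replacing $m$ by $n-m$ and shifting indices by $i_*$ interchanges $\eta$ and $\nu$, so all our results apply equally to the opposite quadrant. To leading order, the other two quadrants are occupied by the mode-locking region of $\cS$ \cite{SiMe09}.

\subsection{The limit system and its transition map}

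Substituting $x_i=y_i+rX_i$ into \eqref{eq:f} and letting $r\to0$ gives the {\em limit system}
\begin{equation}
X_{i+1}=A_{\cT_i}(0)X_i+b_i,\qquad b_i=\tfrac{\partial}{\partial r}f^{\cS_i}(y_i;\xi)\big|_{r=0}.
\label{eq:limit}
\end{equation}
Here $\cT_i=\cS_i$ unless $i\equiv0,i_*\pmod n$. At those times the symbol is determined by the sign of
\[
\alpha_j=e_1^{\sf T}X_{jn}\qquad\text{or}\qquad\beta_j=e_1^{\sf T}X_{jn+i_*}.
\]
We show in \S\ref{sec:centre} that $n$ steps with the word $\cS^{RL}$ translate a unique line by $\bar p_-\zeta_-$, and that $n$ steps with $\cS^{LR}$ increase $\pi_+X$ by $\bar p_+$. For each $z\in\R$ there is a unique solution for which, for all $j\ll0$, the point $X_{jn}$ lies on this line and $\pi_-X_{jn}=\bar p_-(z+j)$. We call it the {\em incoming orbit with phase $z$}.

This orbit {\em passes} if $\alpha_j\le0\le\beta_j$ for all large $j$. Let $U_\theta$ be the set of phases that pass. The {\em transition map} is
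\[
\sigma_\theta:U_\theta\to\R,\qquad \sigma_\theta(z)=\pi_+X_{jn}/\bar p_+-j\quad(j\text{ large}).
\]
It satisfies $\sigma_\theta(z+1)=\sigma_\theta(z)+1$. The set $U_\theta$ is open, and $\sigma_\theta$ is continuous and locally piecewise-linear. Each itinerary followed by a passing orbit has the form $\cdots\cS^{RL}\cS^{RL}\,\cW\,\cS^{LR}\cS^{LR}\cdots$. We define its {\em slope} to be $|\tan\theta|\,\pi_+M_{\cW}\zeta_-$. This is the slope of $\sigma_\theta$ on any interval of phases with that itinerary.

A direction $\theta$ is {\em passing} if $U_\theta=\R$. A passing direction is {\em increasing} if every itinerary followed by an incoming orbit has positive slope. It is {\em simple} if on each incoming orbit at most one of the numbers $\alpha_j,\beta_j$ vanishes, and that number has non-zero derivative with respect to $z$.

\subsection{The return map}

In \S\ref{sub:coords} we construct an explicit function $K(r,\theta)=\Gamma(\theta)/r+\cO(1)$ and coordinates $(z,\omega)\in\R\times\R^{N-1}$ along the edge $E_{-d}$. A unit of either coordinate is a distance of order $r$ in $\R^N$.

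\begin{theorem}
\label{th:return}
For every compact $\Theta\subset\cQ$ there exists $Z>0$ with the following property. Let $\cK$ be a compact set of pairs $(\theta,z)$ with $\theta\in\Theta$, $z\in U_\theta$ and $z\le-Z$. Then there exist $r_0,\ee,C>0$ such that, if $(\theta,z)\in\cK$, $0<r<r_0$ and $|\omega|\le\ee$, then
\[
f^n(z,\omega)=(z+1,D_-\omega),
\]
where $D_-$ is a matrix of norm less than $\rho$. Moreover, for every integer $k$ with $K/2\le k\le K-\sigma_\theta(z)-Z-1$, the point $(z',\omega')=f^{kn+n^+}(z,\omega)$ satisfies
\begin{equation}
\big|z'-(\sigma_\theta(z)+k-K)\big|\le C(r+|\omega|),\qquad|\omega'|\le C\rho^k .
\label{eq:main}
\end{equation}
\end{theorem}

In a passing direction, consider the box $\Phi=\{-Z-3\le z<-Z-2,\ |\omega|\le\ee\}$. Every point of $\Phi$ returns to $\Phi$ under $f^{kn+n^+}$ for exactly one $k=K+\cO(1)$. The resulting map $F:\Phi\to\Phi$ consists of true iterates of $f$. At {\em every} point, its $z$-component is
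\[
\sigma_\theta(z)-K+\cO(r+|\omega|)\pmod 1.
\]
After one return $\omega$ is exponentially small, and the error in $\R^N$ is then $\cO(r^2)=\cO(1/k^2)$.

\subsection{Skew sawtooth maps}

For $\chi\in\Z$, which is $\Delta\ell$ in \cite{Si18}, define an itinerary $\cI_\chi$ as follows. The symbol at time $jn$ is $R$ for $j<0$ and $L$ for $j\ge0$. The symbol at time $jn+i_*$ is $L$ for $j<\chi$ and $R$ for $j\ge\chi$. The slope of $\cI_\chi$ is $\hat\kappa_\chi|\tan\theta|$, where
\[
\hat\kappa_\chi=\pi_+M_{\cS^{LL}}^{\chi}\zeta_-\quad(\chi\ge0),\qquad
\hat\kappa_\chi=\pi_+M_{\cS^{RR}}^{-\chi}\zeta_-\quad(\chi<0).
\]
We say that $\theta$ satisfies $({\rm T}_\chi)$ if $\cI_\chi$ is followed by an incoming orbit with $\alpha_0=0$ and by an incoming orbit with $\beta_{\chi-1}=0$. The condition holds {\em strictly} if no other $\alpha_j$ or $\beta_j$ vanishes on either orbit. A {\em $\chi$-corner orbit} is an incoming orbit that follows $\cI_\chi$ and whose only zeros are $\alpha_0$ and $\beta_\chi$.

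\begin{theorem}
\label{th:saw}
\begin{enumerate}
\item If $\theta$ satisfies $({\rm T}_\chi)$, then $\theta$ is passing, and modulo $1$ the map $\sigma_\theta$ has at most two linear pieces, with slopes $\hat\kappa_\chi|\tan\theta|$ and $\hat\kappa_{\chi-1}|\tan\theta|$. If the condition holds strictly, then $\theta$ is simple, and it is increasing when both slopes are positive.
\item The directions satisfying $({\rm T}_\chi)$ form an interval. If one direction has a $\chi$-corner orbit and another has a $(\chi-1)$-corner orbit, then both satisfy $({\rm T}_\chi)$, and all directions between them satisfy it strictly.
\item Let $\chi\ge0$ and $\cG^+[k,\chi]=(\cS^{LL})^\chi\hat\cX(\cS^{RL})^{k-\chi}$. Suppose that, along a sequence $k\to\infty$, there are parameter points with $r\asymp1/k$ and with angles tending to $\theta\in\cQ$, at which $f$ has a periodic orbit that follows $\cG^+[k,\chi]$ and has $s_0=0$. Suppose the same with $s_{(\chi-1)n+i_*}=0$ in place of $s_0=0$. Then $\theta$ satisfies $({\rm T}_\chi)$.
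\end{enumerate}
\end{theorem}

The orbits in (iii) are those that define the two boundaries of the $\cG_k^+$-region. So wherever these boundaries are genuine, \eqref{eq:saw} describes the true return map at every point of $\Phi$. In \S\ref{sub:compare} we check that the parameters agree with those of \cite{Si18}.

\subsection{Invariant circles and mode-locking}

\begin{theorem}
\label{th:circle}
Let $\Theta$ be a compact set of increasing directions. There exist $r_0,C>0$ such that the following hold for all $\theta\in\Theta$.
\begin{enumerate}
\item For $0<r<r_0$, the map $f$ has an exponentially attracting invariant circle $\cC$ that lies within $Cr$ of the polygon and attracts $\Phi$. The restriction $f|_\cC$ is a homeomorphism with rotation number
\[
\frac{k_*m+m^+}{k_*n+n^+},\qquad\text{where}\quad\rot(\sigma_\theta-K-Cr)\le-k_*\le\rot(\sigma_\theta-K+Cr).
\]
\item Suppose also that every $\theta\in\Theta$ is simple and that no $\sigma_\theta$ is a translation. Then for Lebesgue almost every $r\in(0,r_0)$ this rotation number is rational, and $\cC$ contains an asymptotically stable periodic solution of $f$.
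\end{enumerate}
\end{theorem}

Part (ii) is deduced from the following result.

\begin{theorem}
\label{th:measure}
Let $g_w$, for $w$ in a compact interval $I$, be Lipschitz lifts of orientation-preserving circle homeomorphisms. Suppose that there are constants $C$ and $V$, a finite set $\cP\subset\R/\Z$, and a point $c_0\in\cP$, such that:
\begin{enumerate}
\item $C^{-1}(w'-w)\le g_{w'}-g_w\le C(w'-w)$ whenever $w<w'$;
\item each $\ln g_w'$ has variation at most $V$ on the circle;
\item for each $w$, the modulus of the jump of $\ln g_w'$ at $c_0$ exceeds the variation of $\ln g_w'$ on the complement of $\cP$.
\end{enumerate}
Then for almost every $w\in I$, the map $g_w$ has a rational rotation number and finitely many periodic orbits, one of which is asymptotically stable. In particular this holds for $g_w=g+w$, where $g$ is any piecewise-linear circle homeomorphism other than a rotation.
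\end{theorem}

\section{Centre manifolds and recurrent dynamics}
\label{sec:centre}

From now on $\theta$ lies in a compact set $\Theta\subset\cQ$. Estimates are uniform in $\theta$, and $C$ denotes constants that are independent of $r$.

\subsection{Phase coordinates}
\label{sub:coords}

Let $f_+=f^{\cS^{LR}}$, $f_-=f^{\cS^{RL}}$ and $H=f^{\hat\cX}$, so that $H\circ f_+=f_-\circ H$. The unit eigenvalue of $M_\pm$ continues to a $C^2$ eigenvalue $\lambda(\xi)$, with left eigenvectors $\pi_\pm(\xi)$ normalised by $\pi_\pm\zeta_\pm=1$. Put $\tau_\pm(x)=\pi_\pm(x-y_0)$ and $p_\pm=\tau_\pm(f_\pm(y_0))$. Then
\[
\tau_\pm\circ f_\pm=\lambda\tau_\pm+p_\pm .
\]

\begin{lemma}
We have $p_\pm=\bar p_\pm r+\cO(r^2)$.
\end{lemma}

\begin{proof}
Let $Y=y_0+\cO(r)$ be the fixed point of $f^{\cS^{RR}}$. The words $\cS^{LR}$ and $\cS^{RR}$ differ only in their first symbols, so $f_+(x)-f^{\cS^{RR}}(x)=v\,e_1^{\sf T}x$ for some vector $v$. Hence
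\[
\eta\,\pi_+v=\tau_+(f_+(Y))-\tau_+(Y)=p_++\cO(r^2).
\]
At $\xi=0$ we have ${\rm adj}(I-M_+)=c\,\zeta_+\pi_+$, so $a=\det(I-M_++ve_1^{\sf T})=c\,t_d\,\pi_+v$. Thus $p_+=a\eta/(ct_d)+\cO(r^2)$.

The words $\cS^{RL}$ and $\cS^{RR}$ differ only at position $i_*$. The same calculation applies with $e_1^{\sf T}x$ replaced by the $s$-value at time $i_*$. That value is $\nu$ at $Y$, and it changes by $-t_{(\ell-1)d}$ along $\zeta_-$. This gives $p_-=-a\nu/(ct_{(\ell-1)d})+\cO(r^2)$. Now substitute polar coordinates.
\end{proof}

Since $\pi_-M_{\hat\cX}$ is a left eigenvector of $M_+$, we have $\tau_-\circ H=h_1\tau_++h_0$ for some scalars $h_0,h_1$. At $\xi=0$ the map $H$ takes $y_0,y_d$ to $y_{-d},y_0$, so $h_1=1+\cO(r)$ and $h_0=-1+\cO(r)$. The identity $H\circ f_+=f_-\circ H$ gives
\begin{equation}
p_-+(\lambda-1)h_0=h_1p_+ .
\label{eq:hrel}
\end{equation}
In particular $\lambda-1=(\bar p_--\bar p_+)r+\cO(r^2)$. Define
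\[
z_\pm=\frac{\ln\big(1+(\lambda-1)\tau_\pm/p_\pm\big)}{\ln\lambda},\qquad
K=-\frac{\ln\big(1+(\lambda-1)h_0/p_-\big)}{\ln\lambda},
\]
with the limiting values when $\lambda=1$.

For the transverse coordinates, choose $C^2$ families of $(N-1)\times N$ matrices $\Pi_\pm$ of full rank that annihilate the $\lambda$-eigenvectors. Then $\Pi_\pm M_\pm=D_\pm\Pi_\pm$, and by a choice of basis we may assume $\|D_\pm\|\le\rho_1$ for some $\rho_1<\rho$. Put
\[
r\,\omega_\pm(x)=\Pi_\pm(x-y_0)-(I-D_\pm)^{-1}\Pi_\pm\big(f_\pm(y_0)-y_0\big).
\]
The lines $\omega_\pm=0$ are the centre manifolds of $f_\pm$. We have
\begin{equation}
(z_\pm,\omega_\pm)\circ f_\pm=(z_\pm+1,\,D_\pm\omega_\pm),\qquad
(z_-,\omega_-)\circ H=(z_+-K,\,D_H\omega_+),
\label{eq:conj}
\end{equation}
where $D_H$ is defined by $\Pi_-M_{\hat\cX}=D_H\Pi_+$. The first identity is a direct substitution, and the formula for $z_-\circ H$ follows from \eqref{eq:hrel}. The function $\omega_-\circ H-D_H\omega_+$ is a constant vector fixed by $D_-$, so it is zero. The coordinates of Theorem \ref{th:return} are $(z,\omega)=(z_-,\omega_-)$.

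A $C^2$ function of $\xi$ that vanishes at $0$, divided by $r$, is $C^1$ in $(r,\theta)$ up to $r=0$. Also $u\mapsto\ln(1+u)/u$ is analytic for $u>-1$. Hence $rK$ is $C^1$ up to $r=0$, where it equals $\Gamma(\theta)$, and
\begin{equation}
K=\Gamma/r+\cO(1),\qquad\partial_rK=-\Gamma/r^2+\cO(1/r).
\label{eq:K}
\end{equation}
For the same reason, regard $(z_\pm,\omega_\pm)$ as functions of $X=(x-y_0)/r$ on a bounded set. They and their $X$-derivatives are $C^1$ in $(r,\theta)$ up to $r=0$. At $r=0$ they are affine, with $z_\pm=\pi_\pm X/\bar p_\pm$. So \eqref{eq:conj} at $r=0$ gives the properties of $\cS^{RL}$ and $\cS^{LR}$ stated after \eqref{eq:limit}.

\subsection{Admissibility along the edges}

\begin{lemma}
\label{le:tube}
There exists $Z>0$ such that the following hold for all small $r\ge0$, where $K=\infty$ and the limit system is used when $r=0$. If $|\omega_+|\le1$ and $Z\le z_+\le K-Z$, then the orbit follows $\cS^{LR}$ for $n$ steps. If $|\omega_-|\le1$ and $-K+Z\le z_-\le-Z$, then it follows $\cS^{RL}$ for $n$ steps. In both cases all inequalities are strict.
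\end{lemma}

\begin{proof}
In the first case $x=y_0+\tau\zeta_++\cO(r)$, where $\tau=\tau_+(x)$. As $z_+$ runs over $[0,K]$, the value $\tau$ runs from $0$ to $-h_0/h_1=1+\cO(r)$, with
\[
\frac{d\tau}{dz_+}=\frac{\ln\lambda}{\lambda-1}\big(p_++(\lambda-1)\tau\big)\ge\frac rC .
\]
Hence $\min(\tau,1-\tau)\ge(Z/C-C)r$. The image of $x$ under the first $i$ symbols of $\cS$ is within $\cO(r)$ of $(1-\tau)y_i+\tau y_{i+d}$. The numbers $t_i$ and $t_{i+d}$ both lie on side $\cS_i$ and are not both zero. So the latter point is on side $\cS_i$, at distance at least $\min(\tau,1-\tau)/C$ from $s=0$. If $Z$ is large this exceeds the $\cO(r)$ error by at least $r$. The second case is the same, and the case $r=0$ follows by taking limits.
\end{proof}

The second case, with $r=0$, shows that incoming orbits exist and are unique.

\subsection{Proof of Theorem \ref{th:return}}

The formula for $f^n$ follows from Lemma \ref{le:tube} and \eqref{eq:conj}.

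Along a passing orbit of the limit system, $z_+\to\infty$ and $\omega_+\to0$. So the orbit enters the open set $\{z_+>Z+1,\ |\omega_+|<\frac12\}$, which is forward invariant by Lemma \ref{le:tube}. Conversely, every orbit that enters this set passes. Therefore passing is an open condition on $(\theta,z)$, and there is a single $j_0$ such that $X_{j_0n}$ lies in this set for all $(\theta,z)\in\cK$. This also shows that $\sigma_\theta$ is continuous and locally piecewise-linear, and that a passing direction can be recognised in finitely many iterations.

Now let $r>0$ be small and write $x_i=y_i+rX_i$. For $0\le i\le j_0n$ the $X_i$ are bounded, so $x_i$ lies on side $\cS_i$ whenever $t_i\ne0$. Hence the $X_i$ obey \eqref{eq:limit} exactly, once $A(0)$ is replaced by $A(\xi)$ and $b_i$ by $(f^{\cS_i}(y_i;\xi)-y_{i+1})/r$. These data are $C^1$ up to $r=0$.

Let $\hat G(z,\omega;r)=(\hat G_1,\hat G_2)$ be the value of $(z_+,\omega_+)$ after $j_0n$ steps. It is a composition of boundedly many Lipschitz maps, so it is Lipschitz in $(z,\omega,r)$. Also $\hat G_1(z,0;0)=\sigma_\theta(z)+j_0$. For small $r$ and $\ee$ we therefore have $\hat G_1\ge Z$, $|\hat G_2|\le1$ and $\hat G_1+k-j_0\le K-Z$. By Lemma \ref{le:tube} the orbit next follows $\cS^{k-j_0}\hat\cX$. So by \eqref{eq:conj},
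\begin{equation}
f^{kn+n^+}(z,\omega)=\big(\hat G_1+k-j_0-K,\ \ D_HD_+^{k-j_0}\hat G_2\big).
\label{eq:exact}
\end{equation}
This gives \eqref{eq:main}. \qed

\section{An attracting invariant circle}
\label{sec:circle}

Here we prove Theorem \ref{th:circle}. Apply Theorem \ref{th:return} with $\cK=\Theta\times[-Z-4,-Z-1]$, and translate $z$ so that this interval becomes $[-1,2]$. Let
\[
\cB=\{-1\le z\le2,\ |\omega|\le\ee\},\qquad T=f^n,\qquad G=(G_1,G_2)=f^{n_k},
\]
where $n_k=kn+n^+$. We choose $k=K+\cO(1)$ so that $G(\cB)\subset\{-C\le z\le-3\}$. The same $k$ can be used while $K$ ranges over an interval of length $1$. The maps $G$ and $T$ commute, and $T(z,\omega)=(z+1,D_-\omega)$ for $-C\le z\le3$, $|\omega|\le1$.

\subsection{An invariant graph}

Each word $\cW$ that can be used in the first $j_0n$ steps gives a smooth branch $G^{\cW}$ of \eqref{eq:exact}. There are finitely many such words. By compactness, if $r_0$ and $\ee$ are small, each word followed by a point of $\cB$ is followed by an incoming orbit for some direction in $\Theta$. Its slope is therefore positive. The coordinates are affine at $r=0$, so
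\begin{equation}
\partial_zG_1^{\cW}=(\text{slope of }\cW)+\cO(r),\qquad {\rm D}^2G_1^{\cW}=\cO(r),\qquad\|G_2^{\cW}\|_{C^2}=\cO(\rho^k).
\label{eq:branches}
\end{equation}
Since $G$ is continuous, $G_1$ is Lipschitz and increases in $z$ at a rate of at least $1/C$. Also $G_2$ has Lipschitz constant $\cO(\rho^k)$.

Let $\cL$ be the set of functions $\gamma:[0,1]\to\R^{N-1}$ with $\gamma(1)=D_-\gamma(0)$ whose supremum norm and Lipschitz constant are at most $r^2$. It is complete in the supremum norm. For $\gamma\in\cL$, the function $g(z)=G_1(z,\gamma(z))$ is increasing and bi-Lipschitz. Since $GT=TG$, we have $g(1)=g(0)+1$.

The image under $G$ of the graph of $\gamma$, together with its forward images under $T$, is thus the graph of a continuous function $\tilde\gamma$ on $[g(0),3]$. This function satisfies $\tilde\gamma(z+1)=D_-\tilde\gamma(z)$, and its norm and Lipschitz constant are $\cO(\rho^k)$. Hence $\gamma\mapsto\tilde\gamma|_{[0,1]}$ maps $\cL$ into itself.

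Let $(z,\omega)\in\cB$ with $0\le z\le1$, and suppose $(z',\omega')=T^iG(z,\omega)\in\cB$. Compare this point with $T^iG(z,\gamma(z))$, which lies on the graph of $\tilde\gamma$. The $z$-coordinates differ by $\cO(|\omega-\gamma(z)|)$, and the $\omega$-coordinates differ by $\cO(\rho^k|\omega-\gamma(z)|)$. So
\begin{equation}
|\omega'-\tilde\gamma(z')|\le C\rho^k|\omega-\gamma(z)| .
\label{eq:contract}
\end{equation}
Taking $(z,\omega)$ on a second graph shows that the graph transform is a contraction.

Let $\gamma$ be its fixed point, extended to $[-3,3]$ by $\tilde\gamma$, and extend $g$ to $\R$ by $g(z+1)=g(z)+1$. Since $GT=TG$, both \eqref{eq:contract} and the formula $g(z)=G_1(z,\gamma(z))$ now hold for $-1\le z\le2$.

\subsection{The circle and its rotation number}

Define a continuous map $\phi:[0,\infty)\to\R^N$ by $\phi(z+j)=T^j(z,\gamma(z))$, for $z\in[0,1]$ and integers $j\ge0$. We have $g^{-1}(t)>t$, and invariance of the graph gives
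\[
f^n(\phi(t))=\phi(t+1),\qquad f^{n_k}\big(\phi(g^{-1}(t))\big)=\phi(t)\qquad(t\ge0).
\]
Let $m_k=km+m^+$, so that $m_kn-mn_k=1$. Put
\[
\Delta(t)=g^{-n}(t)+n_k,\qquad\hat f(t)=g^{-m}(t)+m_k .
\]
The two identities above give $\phi\circ\Delta=\phi$ and $\phi\circ\hat f=f\circ\phi$. So $\phi$ descends to the circle $\R/\Delta$, on which $\hat f$ induces a homeomorphism. On this circle $\hat f^n$ is $t\mapsto t+1$ and $\hat f^{n_k}$ is $g$. The rotation number of $\hat f$ is the ratio of the translation numbers of $\hat f$ and $\Delta$, namely
\[
\frac{m_k-m\rot(g)}{n_k-n\rot(g)} .
\]
This is the formula of Theorem \ref{th:circle} with $k_*=k-\rot(g)$. The bounds on $k_*$ follow from \eqref{eq:main} and the monotonicity of rotation numbers.

We now show that $\phi$ is injective on $\R/\Delta$. Every point of $[0,1)$ returns to $[0,1)$ under $\hat f$ after $n_k+\cO(1)$ steps, and every backward orbit of $\hat f^n$ meets $[0,1)$. So each point of the circle is $\hat f^i(t)$ for some $t\in[0,1)$ and $0\le i\le n_k+C$. By the proof of Theorem \ref{th:return}, its image $f^i(\phi(t))$ lies within $\cO(r)$ of $E_i$.

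The midpoint of $E_0$ lies on no other edge, because it follows $\cS$ with strict inequalities whereas points of $E_i$ follow a different shift of $\cS$. Hence only points $t\in[j_0,k]$ are mapped near this midpoint. For such $t$, the value $z_+(\phi(t))$ equals $g(t)$ plus a constant, so $\phi$ is injective there. If $\phi(t)=\phi(t')$, apply a power of $\hat f^n$ that takes $\phi(t)$ near the midpoint. The images of $t$ and $t'$ must then coincide, so $t=t'$ in $\R/\Delta$.

Thus $\cC=\phi([0,\infty))$ is an invariant circle within $\cO(r)$ of the polygon, and $f|_\cC$ is conjugate to $\hat f$. By continuity, all points of a neighbourhood of $\cC$ enter $\cB$ in bounded time. By \eqref{eq:contract}, each later return multiplies the distance to the graph by $\cO(\rho^k)$. Return times are bounded and $f$ is Lipschitz, so $\cC$ is exponentially attracting. This proves part (i).

\subsection{Almost every parameter value is mode-locked}

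Fix $\theta$. The estimates below are locally uniform in $\theta$, so one $r_0$ serves for all of $\Theta$. Use $w=-K$ as the parameter, on a unit interval on which $k$ is fixed. By \eqref{eq:K}, $dr/dw\asymp r^2$. Write $\gamma_w$ and $g_w$ for the objects constructed above. We verify the hypotheses of Theorem \ref{th:measure} for a family conjugate to $g_w$.

\myStep{1} {\em Dependence on $w$.}
By \eqref{eq:exact}, $G_1-w$ has Lipschitz constant $\cO(r^2)$ in $w$. Since $\rho_1<\rho$, the Lipschitz constant of $G_2$ in $w$ is $\cO(\rho^k)$. For $w'$ near $w$, compare $T^iG(z,\gamma_w(z))$ with the corresponding point for $w'$, as in the proof of \eqref{eq:contract}. This gives
\[
\|\gamma_{w'}-\gamma_w\|_\infty\le C\rho^k\big(|w'-w|+\|\gamma_{w'}-\gamma_w\|_\infty\big).
\]
So $\gamma_w$ has Lipschitz constant $\cO(\rho^k)$ in $w$, and $g_{w'}-g_w=(1+\cO(r^2))(w'-w)$.

\myStep{2} {\em The kinks.}
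Since $\theta$ is simple, only finitely many phases $z_1,\dots,z_R$ modulo $1$ give an orbit with a zero. Near each $z_i$ exactly one switching function can vanish, and it is smooth with non-zero $z$-derivative. Along the graph of any $\gamma\in\cL$ it therefore has at most one zero, which is at $z_i+\cO(r)$. No switching function vanishes elsewhere. So the graph is cut into boundedly many arcs, on each of which $G$ is a single branch $G^{\cW}$. For the extended graph of $\gamma_w$, call the zeros $z_i(w)$. By Step 1 they have Lipschitz constant $\cO(r^2)$ in $w$.

\myStep{3} {\em Variation.}
On each arc, for any $\gamma\in\cL$,
\[
g'=\partial_zG_1^{\cW}+\partial_\omega G_1^{\cW}\gamma',\qquad
\tilde\gamma'\circ g=\big(\partial_zG_2^{\cW}+\partial_\omega G_2^{\cW}\gamma'\big)/g' .
\]
If $\gamma'$ has variation at most $r^2$, then by \eqref{eq:branches} $\tilde\gamma'$ has variation $\cO(\rho^k)$. This includes the boundedly many jumps at the ends of arcs. The functions in $\cL$ with this variation bound form a closed, non-empty, invariant subset, which must contain $\gamma_w$.

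The first formula now shows that $\ln g_w'$ has variation $\cO(r)$ between the points $z_i(w)$. Its jumps at these points are those of $\ln\sigma_\theta'$, up to $\cO(r)$. At least one jump of $\ln\sigma_\theta'$ is non-zero, because $\sigma_\theta$ is not a translation.

\myStep{4} {\em Conclusion.}
Choose smooth $1$-periodic functions $\vartheta_i$ with $\vartheta_i(z_j)=\delta_{ij}$, and put
\[
\psi_w(z)=z+\sum_i(z_i(w)-z_i)\vartheta_i(z).
\]
This diffeomorphism is $\cO(r)$-close to the identity in $C^2$, and has Lipschitz constant $\cO(r^2)$ in $w$. For small $r$, the family $\psi_w^{-1}\circ g_w\circ\psi_w$ therefore satisfies the hypotheses of Theorem \ref{th:measure} with $\cP=\{z_1,\dots,z_R\}$. So for almost every $w$, the map $g_w$ has an asymptotically stable periodic point.

This point has arbitrarily small neighbourhoods in $\cC$ that the appropriate iterate of $f$ maps into their interiors. By \eqref{eq:contract}, the same iterate maps thin tubes around these arcs into themselves. Orbits in such a tube accumulate only on an invariant subset of the arc, that is, on the periodic point. So the periodic solution is asymptotically stable in $\R^N$. Countably many intervals of $w$ cover $0<r<r_0$, which proves part (ii). \qed

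\section{The skew sawtooth map as a transition map}
\label{sec:saw}

\subsection{Proof of Theorem \ref{th:saw}}

The key observation is that \eqref{eq:limit} is linear once the itinerary is fixed, and that $b_i$ is linear in $(\cos\theta,\sin\theta)$. So incoming orbits with a common itinerary can be superposed with positive coefficients.

(i) Let $z_A$ and $z_B$ be the phases of the orbits with $\alpha_0=0$ and $\beta_{\chi-1}=0$, respectively. By superposition, all phases between $z_A$ and $z_B$ follow $\cI_\chi$. The orbit with phase $z_B$ also follows $\cI_{\chi-1}$, because $\beta_{\chi-1}=0$. So does the orbit with phase $z_A+1$, because it has $\alpha_{-1}=0$ and its $\beta_j$ change sign one period earlier. Hence all phases between $z_B$ and $z_A+1$ follow $\cI_{\chi-1}$. The two intervals cover $[z_A,z_A+1]$, which proves the first claim.

In the strict case, each $\alpha_j$ and $\beta_j$ is affine and of one sign on each interval, and is non-zero at one end at least. So there are no zeros in the interiors, which forces $z_A<z_B<z_A+1$. The zeros at the ends are transverse. Thus $\theta$ is simple, and the only itineraries are shifts of $\cI_\chi$ and $\cI_{\chi-1}$.

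(ii) Positive combinations of the test orbits for two directions give, after scaling, test orbits for every intermediate direction. This proves the first claim. For a $\chi$-corner orbit, the test orbits are the orbit itself and its advance by one period. Their zeros are $\{\alpha_0,\beta_\chi\}$ and $\{\alpha_{-1},\beta_{\chi-1}\}$. A $(\chi-1)$-corner orbit has zeros $\{\alpha_0,\beta_{\chi-1}\}$ and serves as both test orbits. In a proper combination only the common zero survives, so the condition holds strictly.

(iii) Since $\cS\hat\cX=\hat\cX\cS^{RL}$, the periodic repetition of $\cG^+[k,\chi]$ agrees with $\cI_\chi$ at times $|i|<(k-\chi)n$. Let $\{x_i\}$ be one of the periodic orbits. For fixed $j\ge0$, the point $x_{-jn}$ is the image of $x_0$ under a fixed word followed by $f_-^{k-\chi-j}$. Hence
\[
|r\omega_-(x_{-jn})|=\cO\big(\rho^k(1+|x_0|)\big).
\]
Put $\tau=\tau_-(x_0)$. For large $k$ it follows that $|x_0|=\cO(1+|\tau|)$, and that $s_{-n}$ and $s_0$ both equal $-t_{-d}\tau+\cO(r(1+|\tau|))$. Since $s_{-n}\ge0\ge s_0$, we get $\tau=\cO(r)$.

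So for each $i$ the rescaled points $X_i$ are bounded, and $\omega_-(x_{-jn})\to0$ for each $j \ge 0$. A subsequence converges to an incoming orbit that follows $\cI_\chi$ and has the prescribed zero. \qed

\subsection{The parameters of the sawtooth}
\label{sub:compare}

Suppose that $({\rm T}_\chi)$ holds and that $\sigma_\theta$ is not a translation. A change of variable $z\mapsto{\rm const}-z$ turns $\sigma_\theta-K$ into \eqref{eq:saw}, with
\[
\{a_L,a_R\}=\big\{\hat\kappa_\chi|\tan\theta|,\ \hat\kappa_{\chi-1}|\tan\theta|\big\},\qquad
w=K-\max_z\,(\sigma_\theta(z)-z)\pmod1 .
\]
In the notation of \cite[Appendix B]{Si18}, $\zeta_-=-t_{-d}v_{-d}$ and $\pi_+=u_0^{\sf T}/t_d$, and similar identities hold at $y_{i_*}$. These give $\hat\kappa_\chi=\sgn(\kappa^+_\chi)\,|\cot\theta^+_\chi|$. So the slopes are those of \cite[Theorem 5.2]{Si18}.

In the strict case, the periodic orbits on the two boundaries of the $\cG_k^+$-region have phases within $\cO(r)$ of the two kinks. By \eqref{eq:main}, the inner boundary $r=r_k(\theta)$ is then at $K=k+\max(\sigma_\theta(z)-z)+\cO(r)$. With $\delta=(1-r/r_k(\theta))/k$, equation \eqref{eq:K} gives $w=k^2\delta+\cO(1/k)$ in the sector, again as in \cite{Si18}.

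\subsection{An example, and the failure of the sawtooth approximation}
\label{sub:example}

Take the three-dimensional border-collision normal form
\[
A_L=\begin{bmatrix}1-\xi_1/2&1&0\\0&0&1\\0&0&0\end{bmatrix},\qquad
A_R=\begin{bmatrix}-1+\xi_2&1&0\\-3&0&1\\1&0&0\end{bmatrix},\qquad B=e_1 .
\]
Write $s^+=\max(s,0)$ and $s^-=\min(s,0)$. At $\xi=0$ the map is equivalent to the recurrence
\[
s_i=1-|s_{i-1}|-3s^+_{i-2}+s^+_{i-3}.
\]
This has the periodic solution $(t_0,\dots,t_3)=(0,-2,0,1)$, which corresponds to $\cS=LLRR$.

Put $\xi=r(\epsilon_1,\epsilon_2)$. Rescaling $r$ does not affect the slopes of the transition map. Eliminating the odd-numbered steps from \eqref{eq:limit} gives the map $(\alpha_j,\beta_j)\mapsto(\alpha_{j+1},\beta_{j+1})$ in the form
\begin{equation}
\begin{split}
\tilde\alpha&=-\alpha^+-\beta^--2\beta^++\epsilon_2,\\
\tilde\beta&=\tilde\alpha^--4\tilde\alpha^+-2\alpha^+-2\beta^-+3\beta^++\epsilon_1 .
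\end{split}
\label{eq:example}
\end{equation}
The linear parts of \eqref{eq:example} show that $a=-16$ and that $M_\pm$ have eigenvalues $1,0,0$. The incoming line is $\beta=\epsilon_1-2\epsilon_2-2\alpha$, and on it $\alpha$ decreases by $\epsilon_1-3\epsilon_2$ per step. Under $\cS^{LR}$, $\beta$ increases by $\epsilon_1+\epsilon_2$ per step. These two drifts are independent linear forms in $\epsilon$. So our three assumptions hold, and $|\tan\theta|=(\epsilon_1-3\epsilon_2)/(\epsilon_1+\epsilon_2)$.

For $\epsilon=(4,1)$ and $\epsilon=(22,7)$, respectively, there are incoming orbits
\begin{gather*}
\dots,(2,-2),(1,0),(0,2),(-3,7),\dots,\\
\dots,(5,-2),(4,0),(3,2),(0,22),(-37,51),\dots .
\end{gather*}
These are corner orbits with $\chi=-1$ and $\chi=-2$. A $\chi$-corner orbit and its advance both follow $\cI_\chi$, so $\hat\kappa_\chi|\tan\theta|=1$ in its direction. Hence $\hat\kappa_{-1}=5$ and $\hat\kappa_{-2}=29$. By Theorem \ref{th:saw}, every direction with $\frac1{29}<|\tan\theta|<\frac15$ is simple and increasing, with slopes $5|\tan\theta|$ and $29|\tan\theta|$. Both parts of Theorem \ref{th:circle} apply there.

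Now take $\epsilon=(1,0)$. For $0\le u\le\frac12$, the point $P(u)=(u,1-2u)$ lies on an incoming orbit with phase ${\rm const}-u$. It maps to $(3u-2,\,2-5u)$. If $u\le\frac25$ the orbit then passes, with $\beta$ increasing by $1$ at each step. If $u>\frac25$ the next point is $P(5u-2)$.

Thus $P(\frac12)$ has period two, and its phase does not pass. If $5^{-i-1}<1-2u<5^{-i}$, the orbit passes after $i$ such loops, and $\sigma_\theta$ has slope $5^{i+1}$. So $U_\theta\ne\R$, and $\sigma_\theta$ has the infinitely many slopes $5,25,125,\dots$. By Theorem \ref{th:return}, no skew sawtooth map approximates the return map of $f$ in this direction.

\section{Discussion}
\label{sec:conc}

The return dynamics near a shrinking point is governed by how orbits of the limit system get past one vertex of the invariant polygon. If both switching sequences change sign once, superposition of two orbits produces the skew sawtooth maps of \cite{Si18}. If they change sign more often, other piecewise-linear maps can appear, and Theorem \ref{th:return} covers these too. In the directions covered by Theorem \ref{th:circle}(ii), quasiperiodic dynamics has measure zero in parameter space, however narrow the individual mode-locking regions may be.

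Three matters are not settled here. Our estimates are not uniform as $\theta$ approaches the boundary of $\cQ$, where passage times may be unbounded. We do not describe orbits whose phases lie outside $U_\theta$. Finally, when $\sigma_\theta$ is not monotone we obtain the uniform approximation \eqref{eq:main} but no classification of the attractors.

\appendix
\section{Proof of Theorem \ref{th:measure}}
\label{app:measure}

The notation of this appendix is independent of the rest of the paper. Rescale $w$ so that $g_{w'}-g_w\ge w'-w$ for $w<w'$. Extend the family to all $w\in\R$ by adding constants to the two end maps. The rotation number $\varrho(w)$ is continuous and non-decreasing. Let $E$ be the set of $w\in I$ for which it is irrational.

For $w\in E$, write $g=g_w$ and $\varrho=\varrho(w)$, and let $p_n/q_n$ be the convergents of $\varrho$. We use Denjoy's theorem and inequality for homeomorphisms whose log-derivative has bounded variation \cite[Chapter VI]{He79}. They state that there is a lift $h$ of a circle homeomorphism with $h\circ g=h+\varrho$, and that
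\begin{equation}
e^{-V}\le(g^{q_n})'\le e^V\quad\text{almost everywhere}.
\label{eq:denjoy}
\end{equation}
Let $\mu=dh$ be the invariant measure, and let $\|\cdot\|$ denote distance to $\Z$. Recall that $q_{n+2}\ge2q_n$, that $|q_n\varrho-p_n|<1/q_{n+1}$, and that
\[
\|j\varrho\|\ge|q_{n-1}\varrho-p_{n-1}|>1/(2q_n)\qquad(0<|j|<q_n).
\]
Call intervals {\em disjoint} if their projections to the circle have disjoint interiors. Then $q_n$ consecutive iterates of an interval $J$ are disjoint if $\mu(J)\le1/(2q_n)$ or $\mu(J)\le|q_n\varrho-p_n|$.

The plan is as follows. Step 1 shows that $\mu$ is absolutely continuous for almost every $w\in E$. It is modelled on the principle, familiar from Kotani theory, that a finite derivative of the rotation number forces regularity of the conjugacy; see \cite{Ma11} for related estimates for diffeomorphisms. Step 2 shows that absolute continuity forces two points of $\cP$ to lie almost on one orbit at every scale. This is the usual mechanism behind singularity theorems for maps with breaks, see \cite{He79,DzLi07}. Steps 3 and 4 show that such parameters form a null set.

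\begin{lemma}
\label{le:move}
Let $J$ be an interval with endpoints $x$ and $y$ such that $J,\dots,g^{j-1}J$ are disjoint. Then the unique $w^*$ with $g_{w^*}^j(x)=g^j(y)$ satisfies
\[
|w^*-w|\le e^V\Big(\sum_{i=1}^j|g^iJ|^{-1}\Big)^{-1}\le\frac{e^V}{j^2}\sum_{i=1}^j|g^iJ| .
\]
\end{lemma}

\begin{proof}
Assume $x<y$, the other case being symmetric. Let $\Delta$ be the middle expression, and let $x_i=g^i_{w+\Delta}(x)$. It suffices to show $x_j\ge g^j(y)$. If this fails, then by monotonicity $u_i=(x_i-g^i(x))/|g^iJ|$ lies in $[0,1)$ for all $i\le j$.

Let $V_i$ be the variation of $\ln g'$ on the interior of $g^iJ$. Since $x_{i+1}\ge g(x_i)+\Delta$, we have
\[
u_{i+1}\ge e^{-V_i}u_i+\Delta/|g^{i+1}J| .
\]
By disjointness $\sum_{i<j}V_i\le V$. So $u_j\ge e^{-V}\Delta\sum_{i=1}^j|g^iJ|^{-1}=1$, a contradiction. The second inequality of the lemma is the Cauchy--Schwarz inequality.
\end{proof}

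\myStep{1} {\em For almost every $w\in E$, the measure $\mu$ is absolutely continuous.}
Let $p/q$ be a convergent. Let $J_x$ be the interval with endpoints $x$ and $g^{-q}(x+p)$, and let $d>0$ be the distance from $w$ to the interval $\varrho^{-1}(p/q)$. We have $\mu(J_x)=|q\varrho-p|$ and $g^iJ_x=J_{g^i(x)}$. By Lemma \ref{le:move}, $d\sum_{i=1}^q|J_{g^i(x)}|^{-1}\le e^V$ for every $x$. Integrating with respect to $\mu$ gives
\begin{equation}
d\int\frac{\mu(J_x)}{|J_x|}\,d\mu(x)\le e^V\Big|\varrho-\frac pq\Big| .
\label{eq:energy}
\end{equation}
The mean displacement under $g$ is $\varrho$, so $\int|J_x|\,d\mu=|q\varrho-p|$. By Jensen's inequality the integral in \eqref{eq:energy} is therefore at least $1$. Thus
\begin{equation}
d\le e^V|\varrho-p/q| .
\label{eq:near}
\end{equation}

The monotone function $\varrho(\cdot)$ has a finite derivative at almost every $w$. At such a point of $E$, we have $d\to0$ along the convergents by \eqref{eq:near}, and so $|\varrho-p/q|/d$ stays bounded. Hence the integrals in \eqref{eq:energy} are bounded. Since $|J_x|\to0$, Fatou's lemma shows that $\{x:h'(x)=+\infty\}$ is $\mu$-null. By de la Vall\'ee Poussin's theorem \cite[Chapter IV, \S9]{Sa37}, this set carries the singular part of $\mu$. So $\mu$ is absolutely continuous.

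Let $E'$ be the set of $w\in E$ for which $\mu$ is absolutely continuous.

\myStep{2} {\em For $w\in E'$ we have $q_n\delta_n\to0$, where}
\[
\delta_n=\min\big\{\|h(c)-h(c_0)-j\varrho\|:\ c\in\cP\setminus\{c_0\},\ |j|<q_n\big\}.
\]
Let $u$ be the logarithm of the density of $\mu$, which is finite $\mu$-almost everywhere. Invariance gives $\ln(g^{q_n})'=u-u\circ g^{q_n}$ $\mu$-almost everywhere. In the coordinate $h$, the map $g^{q_n}$ is a rotation by an angle that tends to zero. Hence $\ln(g^{q_n})'\to0$ in $\mu$-measure.

Suppose that $q_n\delta_n\ge\ee$ for infinitely many $n$, where $0<\ee\le\frac14$. For such $n$ and $0\le i<q_n$, let $J_i$ be the interval of $\mu$-measure $\ee/q_n$ that is centred, with respect to $\mu$, at $g^{-i}(c_0)$. These intervals are disjoint. The first $q_n$ iterates of each $J_i$ are also disjoint, and they meet $\cP$ only once, at $c_0$.

Let $2\gamma>0$ be the amount by which the jump in hypothesis (iii) exceeds the variation. Then the values of $\ln(g^{q_n})'$ at points in opposite halves of $J_i$ differ by at least $2\gamma$. So $|\ln(g^{q_n})'|\ge\gamma$ on one half of each $J_i$. These halves have total $\mu$-measure $\ee/2$, which contradicts convergence in measure.

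\myStep{3} {\em Most parameters have many convergents.}
Fix integers $1\le i_0<i_1$. For a large number $T$, put $T_i=2^{-i^2}T$. Constants $C$ below are independent of $i_0$, $i_1$ and $T$. Call $w\in E$ {\em regular} if $(T_{i+1},T_i]$ contains some $q_n$ for every $i\ge i_0$ with $T_{i+1}\ge1$.

If this fails for $i$, there is a convergent $p/q$ with $q\le T_{i+1}$ and $|\varrho-p/q|<1/(qT_i)$. By \eqref{eq:near}, $w$ then lies outside the interval $\varrho^{-1}(p/q)$ but within $e^V/(qT_i)$ of it. For each $q$ there are at most $Cq$ possible numerators. So these $w$ have measure at most $CT_{i+1}/T_i\le C4^{-i}$. The irregular parameters therefore have measure at most $C4^{-i_0}$.

\myStep{4} {\em $E$ is null.}
For each $w\in E'$, Step 2 provides a threshold $T(w)$, depending on $i_1$, such that the following hold for all $T\ge T(w)$:
\begin{itemize}
\item $T_{i_1+1}\ge1$;
\item $\delta_n\le1/(2T)$ whenever $q_n>T_{i_1+1}$;
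\item distinct points of $h(\cP)$ are more than $1/(2T)$ apart.
\end{itemize}
The second holds because $q_n\delta_n\to0$ and $T_{i_1+1}$ is a fixed multiple of $T$.

Let $w\in E'$ be regular, with $T\ge T(w)$. Some $q_n$ lies in $(T_{i_1+1},T_{i_1}]$. The minimum defining $\delta_n$ is attained at some $j\ne0$, and we interchange the two points if $j<0$. So there are lifts $c,c'\in[0,1)$ of points of $\cP$, and integers $l$ and $1\le j\le T_{i_1}$, such that the interval $J$ with endpoints $c$ and $g^{-j}(c'+l)$ has $\mu(J)\le1/(2T)$.

Put $\Lambda(N)=\sum_{\iota=1}^N|g^\iota J|$. If $q_n\le T$, then $q_n$ consecutive iterates of $J$ are disjoint, so $\Lambda(q_n)\le1$. By \eqref{eq:denjoy},
\[
\Lambda(q_{n+2})\ge\Lambda(2q_n)\ge(1+e^{-V})\Lambda(q_n).
\]
Let $i\ge i_1$ be the index with $j\in(T_{i+1},T_i]$. By regularity, at least $i-i_0$ of the $q_n$ lie in $[j,T]$. Hence the first $j$ iterates of $J$ are disjoint, and
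\[
\Lambda(j)\le C\vartheta^{\,i-i_0},\qquad\vartheta=(1+e^{-V})^{-1/2}<1 .
\]
By Lemma \ref{le:move}, $w$ lies within $C\vartheta^{\,i-i_0}/j^2$ of the unique solution $w^*$ of $g_{w^*}^j(c)=c'+l$. For each $j$ there are at most $Cj$ triples $(c,c',l)$, because $|g^j(c)-c'-l|<1$. The sum of $1/j$ over $(T_{i+1},T_i]$ is at most $Ci$. Adding the irregular parameters, we obtain the outer measure bound
\[
\big|\{w\in E':T(w)\le T\}\big|\le C4^{-i_0}+C\sum_{i\ge i_1}i\,\vartheta^{\,i-i_0}.
\]
Let $T\to\infty$, then $i_1\to\infty$, and then $i_0\to\infty$. This shows that $E'$ is null. By Step 1, so is $E$.

\myStep{5} {\em Stable periodic orbits.}
Fix a rational $p/q$, and let $W(x)$ be the unique $w$ with $g_w^q(x)=x+p$. The function $W$ is periodic and Lipschitz, and its range is $\varrho^{-1}(p/q)$. Since $W$ has bounded variation, almost every $w$ in its range is an interior point with finitely many preimages in $[0,1)$.

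For such $w$, the function $g_w^q(x)-x-p$ has the sign of $w-W(x)$. It takes both signs and has finitely many zeros in $[0,1)$. At one of these zeros it changes from positive to negative, and that zero is an asymptotically stable periodic point. There are countably many rationals, so the proof is complete. \qed

\begin{thebibliography}{99}
\small
\bibitem{CaGa96} D.K.~Campbell, R.~Galeeva, C.~Tresser and D.J.~Uherka. Piecewise linear models for the quasiperiodic transition to chaos. {\em Chaos} 6 (1996), 121--154.
\bibitem{DzLi07} A.~Dzhalilov, I.~Liousse and D.~Mayer. Singular measures of circle homeomorphisms with two break points. arXiv:0707.3528.
\bibitem{Gh18} S.~Ghazouani. Teichm\"uller dynamics, dilation tori and piecewise affine circle homeomorphisms. arXiv:1803.10129.
\bibitem{He79} M.R.~Herman. Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations. {\em Publ. Math. IH\'ES} 49 (1979), 5--233.
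\bibitem{HoYo01} A.J.~Homburg and T.~Young. Jacobson's theorem near saddle-node bifurcations. arXiv:math/0105249.
\bibitem{Kh05} D.~Khmelev. Rational rotation numbers for homeomorphisms with several break-type singularities. {\em Ergodic Theory Dynam. Systems} 25 (2005).
\bibitem{Ma11} S.~Matsumoto. Derivatives of rotation number of one parameter families of circle diffeomorphisms. arXiv:1103.2591.
\bibitem{NePa83} S.~Newhouse, J.~Palis and F.~Takens. Bifurcations and stability of families of diffeomorphisms. {\em Publ. Math. IH\'ES} 57 (1983), 5--71.
\bibitem{Sa37} S.~Saks. {\em Theory of the Integral.} Second edition, 1937.
\bibitem{Si17} D.J.W.~Simpson. The structure of mode-locking regions of piecewise-linear continuous maps: I. {\em Nonlinearity} 30 (2017). arXiv:1510.01416.
\bibitem{Si18} D.J.W.~Simpson. The structure of mode-locking regions of piecewise-linear continuous maps: II. Skew sawtooth maps. {\em Nonlinearity} 31 (2018). arXiv:1612.03968, to which our numbering refers.
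\bibitem{SiMe09} D.J.W.~Simpson and J.D.~Meiss. Shrinking point bifurcations of resonance tongues for piecewise-smooth, continuous maps. {\em Nonlinearity} 22 (2009), 1123--1144.
\bibitem{VuKh90} E.B.~Vul and K.M.~Khanin. Homeomorphisms of the circle with singularities of ``break'' type. {\em Russian Math. Surveys} 45:3 (1990), 229--230.
\end{thebibliography}

\end{document}
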